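\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\newcommand{\K}{\mathbb K}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\x}{\mathsf x}
\newcommand{\y}{\mathsf y}
\newcommand{\z}{\mathsf z}

\begin{document}

\title[Haantjes torsion and trisecant lines]{Haantjes torsion and trisecant lines: integrability from one symmetry and beyond $\mathfrak{gl}$-regularity}
\author{Claude}
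\date{Autonomous unpublished manuscript}

\begin{abstract}
Arsie and Lorenzoni proved that $n$ independent commuting $n$-component systems of hydrodynamic type have zero Haantjes torsion if some combination of them is $\mathfrak{gl}$-regular. We prove the same conclusion for any number of commuting systems with a common cyclic vector, under an algebraic condition on their joint spectrum at one point. For at most four systems the condition says that the spectrum has no trisecant line. In particular, for a $\mathfrak{gl}$-regular system a single symmetry in general position suffices. The same hypotheses imply the semi-Hamiltonian condition and, in the analytic category, the existence of symmetries depending on $n$ functions of one variable. For conservative systems we also prove a vanishing theorem which needs no cyclic vector. Examples show in which sense the hypotheses are sharp.
\end{abstract}

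\maketitle

\section{Introduction}

Consider a family of systems of hydrodynamic type
\begin{equation}\label{eq:flows}
u_{t_i}=K_i(u)u_x,\qquad i=1,\dots,m,
\end{equation}
where $K=(K_1,\dots,K_m)$ are operator fields on a manifold $M$ of dimension $n$. For commuting operator fields $L,L'$ the expression
\begin{equation}\label{eq:T}
T(L,L')(Y,Z):=[LY,L'Z]+LL'[Y,Z]-L'[LY,Z]-L[Y,L'Z]
\end{equation}
is a tensor. One calls $L'$ a \emph{symmetry} of $L$ if $LL'=L'L$ and this tensor is skew-symmetric. The flows \eqref{eq:flows} commute precisely when the $K_i$ are \emph{mutual symmetries} (see \cite{BKMint}). The Nijenhuis torsion of $L$ is $N_L=T(L,L)$, and its Haantjes torsion is
\[
H_L(Y,Z):=L^2N_L(Y,Z)+N_L(LY,LZ)-LN_L(LY,Z)-LN_L(Y,LZ).
\]

Tsarev's theory \cite{Tsarev} starts from a strictly hyperbolic system which has zero Haantjes torsion and is semi-Hamiltonian, and produces infinitely many symmetries. Recent work extends this theory and studies its converse.
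\begin{itemize}
\item For systems $u_t=X\circ u_x$ on an F-manifold, the semi-Hamiltonian condition becomes an identity for the curvature of a torsionless connection \cite{LPR,LPVG1}. The existence of sufficiently many symmetries and the hodograph method are treated in \cite{LPVG2} and, for analytic cyclic F-manifolds, in \cite{ALcyc}.
\item Bolsinov, Konyaev and Matveev \cite{BKMint} showed that $n$ independent mutual symmetries with simple spectrum have Riemann invariants, and they conjectured an analogue in the $\mathfrak{gl}$-regular case. In \cite{BKMdual} they studied the symmetries and conservation laws of $n$ mutual symmetries spanning a Frobenius algebra, which need not contain a $\mathfrak{gl}$-regular element.
\item Arsie and Lorenzoni proved the conjecture, in the following form.
\end{itemize}

\begin{theorem}[Arsie--Lorenzoni \cite{AL}]\label{thm:AL}
Suppose that $m=n$, that the $K_i$ are pointwise independent mutual symmetries, and that a constant linear combination of them is $\mathfrak{gl}$-regular (that is, has a cyclic vector) at $p$. Then all $H_{K_i}$ vanish near $p$.
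\end{theorem}

Extending these results to the non-cyclic case is Problem 61 of \cite{BKMprob}. In this paper we relax both the number of symmetries and the regularity in Theorem \ref{thm:AL}, and we strengthen its conclusion.

We work in the smooth, real analytic or holomorphic category, over $\K=\mathbb R$ or $\CC$ respectively. The word \emph{analytic} covers the last two cases. Let $\K[K_p]\subseteq\End(T_pM)$ be the unital algebra generated by the values of the $K_i$ at $p$. We say that the family $K$
\begin{itemize}
\item is \emph{cyclic} at $p$ if $\K[K_p]v=T_pM$ for some vector $v$;
\item has \emph{constant rank} at $p$ if $\dim\K[K_{p'}]$ is constant for $p'$ near $p$;
\item is \emph{conservative} if, in suitable local coordinates, all the $K_i$ are Jacobian matrices.
\end{itemize}
By semicontinuity, the rank is constant at the points of a dense open set. Let
\[
I_p:=\{q\in\CC[w_1,\dots,w_m]:q(K_p)=0\}.
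\]
The zero set $\Sigma_p\subset\CC^m$ of this ideal is the joint spectrum. For $\lambda\in\Sigma_p$ let $Q_\lambda$ be the homogeneous ideal generated by the terms of degree one and the terms of degree two in the Taylor expansions at $\lambda$ of all $q\in I_p$.

\begin{definition}\label{def:nondeg}
A line $\tau\mapsto\lambda+\tau\ell$ in $\CC^m$, $\ell\ne0$, is a \emph{trisecant} at $p$ if the polynomials $q(\lambda+\tau\ell)$, $q\in I_p$, have a common factor of degree three. For $d\ge2$, the family $K$ is \emph{$d$-nondegenerate} at $p$ if it has no trisecant at $p$ and every $Q_\lambda$ contains all forms of degree $d$.
\end{definition}

The condition becomes weaker as $d$ grows. For diagonalizable operators it just says that no three points of $\Sigma_p$ are collinear. If $\K[K_p]$ can be generated by four elements, then $5$-nondegeneracy is the same as the absence of trisecants (Lemma \ref{lem:criteria}). Our main result is the following.

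\begin{theorem}\label{thm:main}
Let $K_1,\dots,K_m$ be mutual symmetries, with $m$ arbitrary, and let $p\in M$. The following hold on a neighborhood of $p$, for all polynomials $B,C$ in the $K_i$ with functional coefficients.
\begin{enumerate}
\item[(i)] If $K$ is cyclic and $5$-nondegenerate at $p$, then $H_B=0$.
\item[(ii)] If $K$ is conservative, of constant rank and $4$-nondegenerate at $p$, then $H_B=0$.
\item[(iii)] If $K$ is of constant rank and $5$-nondegenerate at $p$, then $H_B(CY,Z)=H_B(Y,CZ)$ for all $Y,Z$.
\end{enumerate}
\end{theorem}

In case (i) we also obtain Tsarev's second condition. It is stated in terms of the natural connection of a cyclic family, which we construct in Section \ref{sec:connection}.

\begin{theorem}\label{thm:int}
Let $K_1,\dots,K_m$ be mutual symmetries, cyclic and $5$-nondegenerate at $p$.
\begin{enumerate}
\item[(i)] The curvature $R$ of the natural connection, for any choice of cyclic vector field, satisfies near $p$
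\begin{equation}\label{eq:sh}
R(X,Y)BZ+R(Y,Z)BX+R(Z,X)BY=0
\end{equation}
for every operator field $B$ commuting with all the $K_i$.
\item[(ii)] In the analytic category, let $\gamma$ be a germ of curve with $\gamma(0)=p$ and $\gamma'(0)$ cyclic. Every analytic field of operators $B_0(s)\in\K[K_{\gamma(s)}]$ along $\gamma$ extends to a unique germ of common symmetry of the $K_i$. Any two such extensions are symmetries of each other.
\end{enumerate}
\end{theorem}

We single out two consequences. Each of them contains Theorem \ref{thm:AL}.

\begin{corollary}[One symmetry suffices]\label{cor:one}
Let $A$ be $\mathfrak{gl}$-regular at $p$, let $B$ be a symmetry of $A$, and write $B_p=g(A_p)$ with $g$ a polynomial. Assume that the second divided difference satisfies
\begin{equation}\label{eq:dd}
g[\lambda,\mu,\nu]\ne0
\end{equation}
whenever $(\tau-\lambda)(\tau-\mu)(\tau-\nu)$ divides the characteristic polynomial of $A_p$ over $\CC$. Then $A$ and all its symmetries have zero Haantjes torsion near $p$. In the analytic category $A$ has near $p$ mutual symmetries depending on $n$ functions of one variable, among which there are $n$ pointwise independent ones.
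\end{corollary}

For a single Jordan block with eigenvalue $\lambda$, condition \eqref{eq:dd} is $g''(\lambda)\neq0$. The closest earlier statement is the last corollary in \cite[Section 4]{AL}. It treats the case $B_p=A_p^2$ and gives the vanishing of $H_A$ at the point $p$ only.

\begin{corollary}[No $\mathfrak{gl}$-regularity]\label{cor:noreg}
Let $K_1,\dots,K_m$ be mutual symmetries.
\begin{enumerate}
\item[(i)] If $v,K_1v,\dots,K_mv$ span $T_pM$ for some $v\in T_pM$, then all $H_{K_i}$ vanish near $p$.
\item[(ii)] If $K$ is conservative and the span of $\Id,K_1,\dots,K_m$ is closed under multiplication at every point, then all $H_{K_i}$ vanish on $M$.
\end{enumerate}
\end{corollary}

Every finite-dimensional commutative unital algebra occurs in (i). If $e_1,\dots,e_n$ is a basis of it, take the flows $u_{t_i}=(e_iu^2/2)_x$ near $u=1$. Theorem \ref{thm:AL} covers only the algebras with one generator.

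Section \ref{sec:algebra} contains the algebraic tools, the main one being Lemma \ref{lem:key}. Section \ref{sec:connection} constructs the natural connection. Theorems \ref{thm:main} and \ref{thm:int} are proved in Sections \ref{sec:haantjes} and \ref{sec:int}. In Appendix 1 we solve the analytic Cauchy problem by the hodograph method. In Appendix 2 we show that \eqref{eq:dd} is the best possible condition on $(A_p,B_p)$ when the eigenvalues lie in $\K$. We also show there that in Theorem \ref{thm:main}(i) the number $5$ cannot be replaced by $6$, and the cyclic vector cannot be replaced by a cyclic covector.

\section{Cyclic families and trisecants}\label{sec:algebra}

In this section the $K_i$ are only assumed to commute pointwise. We denote by $\cO$ the sheaf of functions, by $\cA=\cO[K]$ the sheaf of polynomials in $K$ with functional coefficients, and by $\cI$ the kernel of the map $\cO[w]\to\cA$, $f\mapsto f(K)$.

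\begin{lemma}\label{lem:bundle}
\begin{enumerate}
\item[(i)] If $K$ has constant rank at $p$, then near $p$ the module $\cA$ has a finite basis of monomials in $K$. Every $q\in\K[w]$ with $q(K_p)=0$ is the value at $p$ of a local section of $\cI$.
\item[(ii)] Let $v$ be a vector field which is cyclic at $p$. Then near $p$ it is cyclic, $K$ has constant rank $n$, $\cA$ is the centralizer of $K$, and $B\mapsto Bv$ identifies $\cA$ with the tangent sheaf.
\item[(iii)] Where $v$ is cyclic, a skew-symmetric tensor $F$ with $F(K_iY,Z)=F(Y,K_iZ)$ for all $i,Y,Z$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose monomials $P_s$ such that the $P_s(K_p)$ form a basis of $\K[K_p]$. They stay independent near $p$, and so they stay a basis. If $q(K_p)=0$, then $q(K)=\sum\beta^sP_s(K)$ with $\beta^s(p)=0$, and $q-\sum\beta^sP_s$ is the required section.

(ii) Cyclicity is an open condition. If $B$ commutes with $K$ and $Bv=0$, then $Bf(K)v=0$ for all $f$, so $B=0$. Thus, at each point, evaluation on $v$ is injective on the centralizer and surjective on the subalgebra generated by $K$. All the assertions follow.

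(iii) We have $F(f(K)v,g(K)v)=F(v,(fg)(K)v)$. This expression is both symmetric and skew-symmetric in $f,g$.
\end{proof}

For one operator, (ii) and (iii) are in \cite[Section 2]{AL}. Given a cyclic $v$, we define a commutative associative product with unit $v$ by $(Bv)\circ Z:=BZ$ for $B\in\cA$.

Next we give practical criteria for nondegeneracy. Let $e_\lambda$ be the dimension of the common kernel of the differentials $dq_\lambda$, $q\in I_p$. This is the embedding dimension of the algebra $\CC[w]/I_p$ at $\lambda$, so it does not exceed the size of any system of generators of that algebra.

\begin{lemma}\label{lem:criteria}
\begin{enumerate}
\item[(i)] If there is no trisecant at $p$ and $e_\lambda\le d-1$ for all $\lambda\in\Sigma_p$, then $K$ is $d$-nondegenerate at $p$.
\item[(ii)] If the span of $\Id,K_1,\dots,K_m$ at $p$ is closed under multiplication, then $K$ is $2$-nondegenerate at $p$.
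\item[(iii)] If $A_p$ is $\mathfrak{gl}$-regular and $B_p=g(A_p)$, then the pair $(A,B)$ has no trisecant at $p$ if and only if \eqref{eq:dd} holds. In that case it is $2$-nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A common zero $\ell\ne0$ of $Q_\lambda$ would give $\tau^3\mid q(\lambda+\tau\ell)$ for all $q\in I_p$, hence a trisecant. Therefore, modulo its linear forms, $Q_\lambda$ is generated by a space of quadrics in $e=e_\lambda$ variables whose only common zero is the origin. Any $e$ generic members of this space form a regular sequence. The quotient by them has Hilbert series $(1+t)^e$, so it vanishes in degree $d>e$.

(ii) For all $i,j$ the ideal $I_p$ contains a polynomial $w_iw_j-(\text{affine function})$. So $Q_\lambda$ contains all quadrics. On a line with $\ell_i\ne0$, the polynomial with $j=i$ has degree exactly two and has no cubic factor.

(iii) Here $I_p=(\chi(w_1),\,w_2-g(w_1))$, where $\chi$ is the characteristic polynomial. On a line $w_1=\mathrm{const}$ the second generator has degree one. A line $w_2=h(w_1)$, with $h$ affine, is a trisecant if and only if a cubic factor of $\chi$ divides $g-h$. The coefficient of $\tau^2$ in the remainder of $g$ modulo $(\tau-\lambda)(\tau-\mu)(\tau-\nu)$ is $g[\lambda,\mu,\nu]$, and this proves the first assertion. The second follows from (i), because $A_p$ generates the algebra.
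\end{proof}

We shall use three sets of variables $\x,\y,\z$, each with $m$ components, and their differences
\[
a_i:=\x_i-\z_i,\qquad b_i:=\y_i-\z_i,\qquad c_i:=\x_i-\y_i=a_i-b_i .
\]
For a polynomial $f(w)$ define the divided differences
\begin{align*}
f_i(\x,\z)&:=\int_0^1\frac{\partial f}{\partial w_i}(\z+\alpha a)\,d\alpha,\\
f_{ij}(\x,\y,\z)&:=\iint_{\alpha,\beta\ge0,\ \alpha+\beta\le1}\frac{\partial^2f}{\partial w_i\partial w_j}(\z+\alpha a+\beta b)\,d\alpha\,d\beta .
\end{align*}
These polynomials are symmetric in their arguments. We abbreviate the second one to $f_{ij}$. The fundamental theorem of calculus gives
\begin{equation}\label{eq:divided}
f(\x)-f(\z)=\sum_if_i(\x,\z)a_i,\qquad f_i(\x,\z)-f_i(\y,\z)=\sum_jf_{ij}c_j .
\end{equation}

Suppose that $K$ has constant rank at $p$. Let $\cO_p$ be the local ring of germs at $p$, and put
\[
\cS:=\cO_p[\x,\y,\z]\big/\bigl(q(\x),q(\y),q(\z):q\in\cI_p\bigr)\cong\cA_p\otimes_{\cO_p}\cA_p\otimes_{\cO_p}\cA_p .
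\]
This ring is a finitely generated $\cO_p$-module.

\begin{definition}
A collection $G_{i_1\dots i_d}$, $1\le i_s\le m$, of elements of an $\cS$-module is \emph{aligned} if each of $G_{i_1\dots i_d}$, $a_kG_{i_1\dots i_d}$ and $b_kG_{i_1\dots i_d}$ is symmetric in all its indices, $k$ included.
\end{definition}

If $G$ is aligned, then so are the collections $a_kG$, $b_kG$ and $c_kG$ with $d+1$ indices. Indeed, when a product of such factors is applied to $G$, the index of any factor can be exchanged with $i_1$.

The next lemma will be applied first to the torsion and then to the curvature.

\begin{lemma}\label{lem:key}
Let $K$ be of constant rank and $d$-nondegenerate at $p$. Let $G_{i_1\dots i_d}$ be an aligned collection such that, for all $q\in\cI_p$,
\begin{equation}\label{eq:relations}
\sum_iq_i(\x,\z)G_{i\,i_2\dots i_d}=0,\qquad\sum_{i,j}q_{ij}G_{ij\,i_3\dots i_d}=0 .
\end{equation}
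Then $G=0$.
\end{lemma}

\begin{proof}
If $\K=\mathbb R$, tensor everything with $\CC$. Suppose that $G\neq0$. The submodule generated by its components is finitely generated, so it has a simple quotient $\cS/\mathfrak m$. This field is a finitely generated $\cO_p$-module. By Nakayama's lemma it is annihilated by the germs vanishing at $p$, and hence it is $\CC$.

In this quotient, germs act by their values at $p$, and $\x,\y,\z$ become points of $\CC^m$. The collection $G$ becomes a nonzero aligned array $g$ of complex numbers. By Lemma \ref{lem:bundle}(i), the three points belong to $\Sigma_p$ and $g$ satisfies \eqref{eq:relations} for every $q\in I_p$.

Assume first that $\x=\y=\z=\lambda$. Then $q_i=\partial_iq(\lambda)$ and $q_{ij}=\frac12\partial_i\partial_jq(\lambda)$. Regard $g$ as a linear functional on the forms of degree $d$. The relations \eqref{eq:relations} say that it vanishes on the part of degree $d$ of $Q_\lambda$. Hence $g=0$, a contradiction.

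Otherwise one of the vectors $a,b\in\CC^m$ is nonzero. Call it $\ell$. Since $\ell\otimes g$ is symmetric, $g$ is a nonzero multiple of $\ell^{\otimes d}$. Since $a\otimes g$ and $b\otimes g$ are symmetric, we get $a=s\ell$ and $b=t\ell$ with $s,t\in\CC$. For $q\in I_p$ set $\tilde q(\tau):=q(\z+\tau\ell)$. The Hermite--Genocchi formula and \eqref{eq:relations} give
\[
\tilde q(0)=0,\qquad\tilde q[0,s]=\sum_iq_i(\x,\z)\ell_i=0,\qquad\tilde q[0,s,t]=\sum_{i,j}q_{ij}\ell_i\ell_j=0 .
\]
By Newton's interpolation formula, which allows repeated nodes, $\tau(\tau-s)(\tau-t)$ divides $\tilde q$. So $\z+\tau\ell$ is a trisecant, again a contradiction.
\end{proof}

We shall apply the lemma to germs of tensor fields. This is how a hypothesis at one point yields a conclusion on a neighborhood.

\section{The natural connection of a cyclic family}\label{sec:connection}

We let polynomials in $\x,\y,\z$ act on $(1,2)$-tensor fields by
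\begin{gather*}
(\x_iF)(Y,Z)=F(K_iY,Z),\qquad(\y_iF)(Y,Z)=F(Y,K_iZ),\\
(\z_iF)(Y,Z)=K_iF(Y,Z).
\end{gather*}
For a single operator this device is used in \cite{Bog}. It makes the germs of $(1,2)$-tensor fields into an $\cS$-module. We write $a_L,b_L,c_L$ for the operations $a_i,b_i,c_i$ with an operator field $L$ in place of $K_i$. For example,
\[
H_L=a_Lb_L\,T(L,L).
\]
Put $(\sigma F)(Y,Z):=F(Z,Y)$. Conjugation by $\sigma$ interchanges $\x$ and $\y$.

Let $\nabla$ be a torsionless connection and put
\[
D_L(Y,Z):=(\nabla_YL)Z,\qquad d_\nabla L:=D_L-\sigma D_L .
\]

\begin{lemma}\label{lem:T}
If $LL'=L'L$, then
\begin{gather}
b_LD_{L'}=b_{L'}D_L,\qquad a_L\sigma D_{L'}=a_{L'}\sigma D_L,\label{eq:comm}\\
T(L,L')=a_LD_{L'}-b_{L'}\sigma D_L.\label{eq:TD}
\end{gather}
Moreover, $L'$ is a symmetry of $L$ if and only if $T(L,L')=T(L',L)$, and this is equivalent to
\begin{equation}\label{eq:criterion}
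c_L\,d_\nabla L'=c_{L'}\,d_\nabla L .
\end{equation}
\end{lemma}

\begin{proof}
The first identity in \eqref{eq:comm} is the covariant derivative of $LL'=L'L$, and the second is its image under $\sigma$. Writing the brackets in \eqref{eq:T} in terms of $\nabla$ gives
\[
(\nabla_{LY}L')Z-L(\nabla_YL')Z-(\nabla_{L'Z}L)Y+L'(\nabla_ZL)Y,
\]
which is \eqref{eq:TD}. It follows that $\sigma T(L,L')=-T(L',L)$, whence the first equivalence. Finally, \eqref{eq:comm} and \eqref{eq:TD} give $T(L,L')-T(L',L)=c_Ld_\nabla L'-c_{L'}d_\nabla L$.
\end{proof}

The criterion \eqref{eq:criterion} is due to \cite{LPVG1}. For $m=1$ the next theorem is proved in \cite[Section 3]{AL} by a dimension count. For $m>1$ the equations for the connection are overdetermined, and \eqref{eq:criterion} turns out to be their only compatibility condition.

\begin{theorem}\label{thm:connection}
Let $K_1,\dots,K_m$ be mutual symmetries with a cyclic vector field $v$. There is exactly one torsionless connection $\nabla$ such that
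\[
\nabla v=0,\qquad d_\nabla K_1=\dots=d_\nabla K_m=0 .
\]
The common symmetries of the $K_i$ are the sections $B$ of $\cA$ with $d_\nabla B=0$, and any two of them are symmetries of each other.
\end{theorem}

\begin{proof}
Take a local torsionless connection $\bar\nabla$ and put $F_i:=d_{\bar\nabla}K_i$. For $\nabla=\bar\nabla+\Gamma$, with $\Gamma$ symmetric, the conditions become
\begin{equation}\label{eq:Gamma}
\Gamma(Y,v)=-\bar\nabla_Yv,\qquad c_i\Gamma=F_i .
\end{equation}
A solution of the homogeneous equations satisfies $\Gamma(Y,Z)=\Gamma(Y\circ Z,v)=0$. This proves uniqueness, and so it is enough to prove existence locally.

Write a polynomial $P\in\cO[\x,\y]$ as $P=f(\x)+\sum_iP^ic_i$, where $f(w)=P(w,w)$, and set
\[
\Psi(P):=-\bar\nabla_{f(K)v}\,v+\sum_i(P^iF_i)(v,v).
\]
The $c_i$ are independent variables of $\cO[\x,\y]=\cO[\x,c]$, so the relations among them are generated by $c_j\cdot c_i-c_i\cdot c_j=0$. By \eqref{eq:criterion} we have $c_jF_i=c_iF_j$. Hence $\Psi$ is well defined and $\cO$-linear.

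Denote by a star the interchange of $\x$ and $\y$. Since $F_i$ is skew-symmetric, $(Q^*F_i)(v,v)=-(QF_i)(v,v)$ for every $Q\in\cO[\x,\y]$. In particular this value is zero for $Q=f_i(\x,\y)$. By \eqref{eq:divided},
\[
P^*=f(\x)-\sum_i\bigl((P^i)^*+f_i(\x,\y)\bigr)c_i,
\]
and therefore $\Psi(P^*)=\Psi(P)$.

If $q\in\cI$, then $\Psi(q(\x)P)=0$ directly from the definition, and $\Psi(q(\y)P)=0$ by the symmetry just proved. By Lemma \ref{lem:bundle}(ii), the formula
\[
\Gamma\bigl(g(K)v,h(K)v\bigr):=\Psi\bigl(g(\x)h(\y)\bigr)
\]
thus defines a symmetric tensor field. Evaluating $\Psi$ on $g(\x)$ and on $g(\x)h(\y)c_i$ gives \eqref{eq:Gamma}.

By Lemma \ref{lem:bundle}(ii) and \eqref{eq:criterion}, $B$ is a common symmetry if and only if $B\in\cA$ and $c_id_\nabla B=0$ for all $i$. By Lemma \ref{lem:bundle}(iii), the last condition means $d_\nabla B=0$. Two such operators commute and satisfy \eqref{eq:criterion}.
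\end{proof}

Following \cite{AL}, we call $\nabla$ the \emph{natural connection} of $(K,v)$.

\section{The Haantjes torsion of a nondegenerate family}\label{sec:haantjes}

In this section we prove Theorem \ref{thm:main}. The $K_i$ are mutual symmetries of constant rank at $p$, and $\nabla$ is at first an arbitrary torsionless connection. Put
\[
D_i:=D_{K_i},\qquad T_{ij}:=T(K_i,K_j),\qquad W_{ijkl}:=a_kb_lT_{ij}.
\]

\begin{lemma}\label{lem:aligned}
The collections $T_{ij}$ and $W_{ijkl}$ are aligned, and they consist of skew-symmetric tensor fields.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:T}, $T_{ij}=a_iD_j-b_j\sigma D_i$ is symmetric in $i,j$. By \eqref{eq:comm}, $a_kT_{ij}$ is symmetric in $k,i$, and $b_kT_{ij}$ is symmetric in $k,j$. So $T$ is aligned, and hence so is $W$. The tensors $T_{ij}$ are skew-symmetric by hypothesis, and $\sigma W_{ijkl}=-b_ka_lT_{ij}=-W_{ijkl}$.
\end{proof}

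For $f\in\cO[w]$ let $C_f(Y,Z):=(Yf)(K)Z$, where $Y$ differentiates the coefficients of $f$. Since $(Yf)(K)$ commutes with $K$,
\begin{equation}\label{eq:cancel}
b_kC_f=0,\qquad a_k\sigma C_f=0 .
\end{equation}
These identities play the role of the cancellation lemma of \cite[Section 4]{AL}.

\begin{lemma}\label{lem:chain}
For $f,g\in\cO[w]$,
\begin{equation}\label{eq:Tfg}
a_kb_l\,T\bigl(f(K),g(K)\bigr)=\sum_{i,j}f_i(\x,\z)g_j(\y,\z)W_{ijkl}.
\end{equation}
If $d_\nabla K_i=0$ for all $i$, then also
\begin{equation}\label{eq:df}
a_kb_l\,d_\nabla\bigl(f(K)\bigr)=-\sum_{i,j}f_{ij}W_{ijkl}.
\end{equation}
\end{lemma}

\begin{proof}
We first check the chain rule
\begin{equation}\label{eq:chain}
D_{f(K)}=C_f+\sum_if_i(\y,\z)D_i .
\end{equation}
Let $f=\alpha^N$, where $\alpha=\sum\alpha_iw_i$ has constant coefficients. Then $f_i(\y,\z)=\alpha_i\sum_r\alpha(\z)^r\alpha(\y)^{N-1-r}$, and \eqref{eq:chain} is the Leibniz rule for $\alpha(K)^N$. Such powers span $\K[w]$, and functional coefficients contribute the term $C_f$. This proves \eqref{eq:chain}.

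By \eqref{eq:divided} we have $a_{f(K)}=\sum f_i(\x,\z)a_i$ and $b_{g(K)}=\sum g_j(\y,\z)b_j$. Substituting \eqref{eq:chain} in \eqref{eq:TD} therefore gives
\[
T\bigl(f(K),g(K)\bigr)=a_{f(K)}C_g-b_{g(K)}\sigma C_f+\sum_{i,j}f_i(\x,\z)g_j(\y,\z)T_{ij},
\]
and \eqref{eq:Tfg} follows from \eqref{eq:cancel}.

If all $d_\nabla K_i$ vanish, then $\sigma D_i=D_i$. Now \eqref{eq:comm} gives $a_iD_j=a_jD_i$, so that $T_{ij}=c_jD_i$. By \eqref{eq:chain} and \eqref{eq:divided},
\begin{align*}
d_\nabla\bigl(f(K)\bigr)&=C_f-\sigma C_f+\sum_i\bigl(f_i(\y,\z)-f_i(\x,\z)\bigr)D_i\\
&=C_f-\sigma C_f-\sum_{i,j}f_{ij}T_{ij}.
\end{align*}
Using \eqref{eq:cancel} again we obtain \eqref{eq:df}.
\end{proof}

\begin{proposition}\label{prop:W}
In case (iii) of Theorem \ref{thm:main}, all $c_rW_{ijkl}$ vanish near $p$. In cases (i) and (ii), all $W_{ijkl}$ vanish near $p$.
\end{proposition}

\begin{proof}
Let $q\in\cI_p$. Since $q(K)=0$, formula \eqref{eq:Tfg} with $(f,g)=(q,w_j)$ and with $(f,g)=(w_j,q)$ gives
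\begin{equation}\label{eq:Wrel}
\sum_iq_i(\x,\z)W_{ijkl}=0,\qquad\sum_iq_i(\y,\z)W_{ijkl}=0 .
\end{equation}

Consider the aligned collection $G_{ijklr}:=c_rW_{ijkl}$. By \eqref{eq:Wrel} it satisfies the first relation in \eqref{eq:relations}. By \eqref{eq:divided}, the difference of the two identities \eqref{eq:Wrel} is $\sum_{i,r}q_{ir}G_{ijklr}=0$, which is the second relation. Lemma \ref{lem:key} with $d=5$ shows that the germ of $G$ is zero. This settles case (iii).

In case (i) the rank is constant by Lemma \ref{lem:bundle}(ii), so $c_rW_{ijkl}=0$ for all $r$. Since $W_{ijkl}$ is skew-symmetric, it vanishes by Lemma \ref{lem:bundle}(iii).

In case (ii) let $\nabla$ be the flat connection of the coordinates in which the $K_i$ are Jacobian matrices. Then $d_\nabla K_i=0$, and \eqref{eq:df} with $f=q$ gives $\sum_{i,j}q_{ij}W_{ijkl}=0$. Together with \eqref{eq:Wrel}, this allows us to apply Lemma \ref{lem:key} with $d=4$ to $W$ itself.
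\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $B=f(K)$, formula \eqref{eq:Tfg} gives
\[
H_B=a_Bb_BT(B,B)=\sum_{i,j,k,l}f_i(\x,\z)f_j(\y,\z)f_k(\x,\z)f_l(\y,\z)W_{ijkl}.
\]
The neighborhood provided by Proposition \ref{prop:W} does not depend on $B$. On it we get $H_B=0$ in cases (i) and (ii). In case (iii) we get $c_rH_B=0$ for all $r$, and hence $c_CH_B=0$ for every $C\in\cA$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:noreg}]
In (i) the vector $v$ is cyclic, and by Lemma \ref{lem:bundle}(ii) the span of $\Id,K_1,\dots,K_m$ at $p$ is the whole algebra $\K[K_p]$. Now apply Lemma \ref{lem:criteria}(ii) and Theorem \ref{thm:main}(i). In (ii), Lemma \ref{lem:criteria}(ii) and Theorem \ref{thm:main}(ii) give $H_{K_i}=0$ on the dense set of points of constant rank. The claim follows by continuity.
\end{proof}

\section{The semi-Hamiltonian condition and the completeness of symmetries}\label{sec:int}

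In this section $K$ satisfies the hypotheses of Theorem \ref{thm:int}, $v$ is a cyclic vector field, and $\nabla$ is the natural connection. To treat the curvature we use another $\cS$-module. On $(1,3)$-tensor fields we let $\x_i,\y_i,\z_i$ act by inserting $K_i$ in the first, second and third argument respectively. We need an analogue of Lemma \ref{lem:bundle}(iii) for $3$-forms.

\begin{lemma}\label{lem:threeforms}
A vector-valued $3$-form $\Omega$ annihilated by all $a_kb_l-a_lb_k$ and all $a_kb_lc_r$ is zero.
\end{lemma}

\begin{proof}
Let $J\subset\K[\x,\y,\z]$ be the ideal generated by these polynomials. For $f,g,h\in\K[w]$ let $\Delta(f,g,h)$ be the determinant whose rows are the values of $(f,g,h)$ at $\x$, $\y$ and $\z$. Subtracting the last row from the other two, we find
\[
\Delta(f,g,h)=h(\z)\Delta(f,g,1)+f(\z)\Delta(g,h,1)+g(\z)\Delta(h,f,1).
\]
Moreover, using $a_ib_j\equiv a_jb_i$ modulo $J$,
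\[
\Delta(f,g,1)\equiv\sum_{i,j}\bigl(f_i(\x,\z)g_j(\y,\z)-f_i(\y,\z)g_j(\x,\z)\bigr)a_ib_j\pmod J .
\]
Each coefficient vanishes for $\x=\y$, so it lies in the ideal generated by the $c_r$. Thus $\Delta(f,g,h)\in J$, and
\[
0=\bigl(\Delta(f,g,h)\Omega\bigr)(v,v,v)=6\,\Omega\bigl(f(K)v,g(K)v,h(K)v\bigr).
\]
Since $v$ is cyclic, $\Omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}(i)]
Let $\rho(B)$ be the vector-valued $3$-form on the left of \eqref{eq:sh}. It is $\cO$-linear in $B$ and equals $d_\nabla d_\nabla B$. In particular $\rho(\Id)=\rho(K_i)=0$. Put
\[
R_1(X,Y,Z):=R(Y,Z)X,\qquad R_2(X,Y,Z):=R(Z,X)Y .
\]
Eliminating $R(X,Y)Z$ by means of $\rho(\Id)=0$, we get
\[
\rho(f(K))=\bigl(f(\x)-f(\z)\bigr)R_1+\bigl(f(\y)-f(\z)\bigr)R_2 .
\]
For $f=w_i$ this gives $b_iR_2=-a_iR_1$. Hence, by \eqref{eq:divided},
\begin{equation}\label{eq:rho}
\rho(f(K))=\sum_{i,j}f_{ij}\Omega_{ij},\qquad\text{where }\Omega_{ij}:=c_ja_iR_1 .
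\end{equation}
For $f=w_iw_j$ we can also compute directly:
\[
\rho(K_iK_j)=(\x_ja_i+\z_ia_j)R_1+(\y_jb_i+\z_ib_j)R_2=\Omega_{ij}.
\]
So each $\Omega_{ij}$ is a $3$-form, and $\Omega_{ij}=\Omega_{ji}$.

The expression $c_k\Omega_{ij}=c_kc_ja_iR_1$ is symmetric in $j,k$ as well, hence in all three indices. Transposing the last two arguments turns it into $-a_k\Omega_{ij}$. Transposing the first and the third turns it into $b_k\Omega_{ij}$. Therefore $\Omega_{ij}$ is aligned.

For $q\in\cI_p$ we have
\[
\sum_iq_i(\x,\z)\Omega_{ij}=c_j\bigl(q(\x)-q(\z)\bigr)R_1=0,\qquad\sum_{i,j}q_{ij}\Omega_{ij}=\rho(q(K))=0 .
\]
Thus Lemma \ref{lem:key} with $d=5$ applies to $a_kb_lc_r\Omega_{ij}$, and this collection vanishes near $p$. Since $\Omega_{ij}$ is aligned, we also have $(a_kb_l-a_lb_k)\Omega_{ij}=0$. Lemma \ref{lem:threeforms} gives $\Omega_{ij}=0$. By \eqref{eq:rho}, $\rho$ vanishes on $\cA$, which is the centralizer of $K$.
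\end{proof}

For the second part we use the Cauchy--Kovalevskaya theorem, as is done for cyclic F-manifolds in \cite{ALcyc}. The Hertling--Manin condition is not available here, and the vanishing of $W$ takes its place.

\begin{proof}[Proof of Theorem \ref{thm:int}(ii)]
Choose coordinates in which $\gamma(s)=(s,0,\dots,0)$, and take $v=\partial_1$. Let $B$ be any local section of $\cA$, and put $F:=d_\nabla B$ and $E_\alpha:=F(\partial_1,\partial_\alpha)$.

By \eqref{eq:df} and Proposition \ref{prop:W} we have $a_kb_lF=0$, and so $a_Lb_{L'}F=0$ for all $L,L'\in\cA$. Evaluating this on $(v,v)$, with $Lv=\partial_\kappa$ and $L'v=\partial_\alpha$, gives
\begin{equation}\label{eq:FE}
F(\partial_\kappa,\partial_\alpha)=\partial_\kappa\circ E_\alpha-\partial_\alpha\circ E_\kappa .
\end{equation}
By Theorem \ref{thm:connection}, $B$ is therefore a common symmetry if and only if $E_2=\dots=E_n=0$. Furthermore $d_\nabla F=\rho(B)=0$ by part (i). On the triple $(\partial_1,\partial_\kappa,\partial_\alpha)$ this identity reads
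\begin{equation}\label{eq:propagation}
\nabla_\alpha E_\kappa=\nabla_\kappa E_\alpha-\nabla_1\bigl(\partial_\kappa\circ E_\alpha-\partial_\alpha\circ E_\kappa\bigr).
\end{equation}

Write $B=\sum_{s=1}^n\beta^sP_s(K)$ in a basis of $\cA$. The vector fields $P_s(K)v$ form a frame, so the equation $E_\alpha=(\nabla_1B)\partial_\alpha-(\nabla_\alpha B)v=0$ has the form
\begin{equation}\label{eq:CK}
\partial_\alpha\beta=\Lambda_\alpha\,\partial_1\beta+\Theta_\alpha\,\beta,
\end{equation}
with analytic matrices $\Lambda_\alpha,\Theta_\alpha$. Let $M_\alpha:=\{u^{\alpha+1}=\dots=u^n=0\}$. The datum $B_0$ prescribes $\beta$ on $M_1$. For $\alpha=2,\dots,n$ in turn, the Cauchy--Kovalevskaya theorem applied to \eqref{eq:CK} extends $\beta$ uniquely from $M_{\alpha-1}$ to $M_\alpha$. This proves uniqueness, and it produces a germ $B$ with $E_\alpha=0$ on $M_\alpha$ for each $\alpha$.

We show by induction on $\alpha$ that $E_2,\dots,E_\alpha$ all vanish on $M_\alpha$. Let $2\le\kappa<\alpha$. The fields $\partial_1,\partial_\kappa$ are tangent to $M_\alpha$, so there \eqref{eq:propagation} reduces to
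\[
\nabla_\alpha E_\kappa=\nabla_1(\partial_\alpha\circ E_\kappa).
\]
This is a homogeneous linear Cauchy--Kovalevskaya system for $E_\kappa$, and its data on $M_{\alpha-1}$ are zero by the inductive hypothesis. Hence $E_\kappa=0$ on $M_\alpha$. For $\alpha=n$ we conclude that $B$ is a common symmetry. The last assertion is part of Theorem \ref{thm:connection}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
The pair $(A,B)$ is cyclic at $p$, and it is $5$-nondegenerate by Lemma \ref{lem:criteria}(iii). Near $p$ every symmetry of $A$ belongs to $\cO[A]=\cA$. Now apply Theorems \ref{thm:main}(i) and \ref{thm:int}(ii). The data $B_0=\Id,A,\dots,A^{n-1}$ along $\gamma$ give $n$ mutual symmetries which are independent near $p$.
\end{proof}

We end with three comments. First, under the hypotheses of Theorem \ref{thm:AL} some constant combination of the $K_i$ equals $A_p^2$ at $p$, where $A$ is the $\mathfrak{gl}$-regular combination. This combination satisfies \eqref{eq:dd}. So for an analytic $\mathfrak{gl}$-regular system, local integrability in the sense of \cite{BKMint,AL} is \emph{equivalent} to the existence of one symmetry satisfying \eqref{eq:dd}. Eigenvalues are allowed to collide at $p$.

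Second, for simple spectrum the role of collinear triples can be seen by a direct computation in a frame of eigenvectors, and we make no claim of priority for that case.

Third, our answer to \cite[Problem 61]{BKMprob} is partial. Theorem \ref{thm:int} does not require any single operator to be cyclic. For families with no common cyclic vector, however, we prove only the statements about the torsion.

\section{Appendix 1: the Cauchy problem and the hodograph method}

The following argument adapts Tsarev's method \cite{Tsarev}, in the form given in \cite{LPVG2} and \cite[Appendix 1]{AL}. The symmetry it needs is supplied by Theorem \ref{thm:int}(ii).

\begin{proposition}
Let $K$ be analytic and as in Theorem \ref{thm:int}. Let $u_0(x)$ be analytic, with $u_0(0)=p$ and $u_0'(0)$ cyclic, and let $B$ be the common symmetry with $B(u_0(x))=x\Id$. Then the equation
\[
B(u)=x\Id+\sum_it_iK_i(u)
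\]
defines near $(x,t)=(0,0)$ a solution $u(x,t)$ of \eqref{eq:flows} with $u(x,0)=u_0(x)$.
\end{proposition}

\begin{proof}
Extend $u_0'$ to a cyclic vector field $v$, with natural connection $\nabla$. Put $\Phi:=B-x\Id-\sum t_iK_i$, regarding $x,t$ as parameters. Since $\Phi\in\cA$, the equation $\Phi=0$ is equivalent to the $n$ equations $\Phi v=0$.

From $\nabla v=0$ and $d_\nabla\Phi=0$ we get $\nabla_Y(\Phi v)=(\nabla_v\Phi)Y$. So at a zero of $\Phi v$ its Jacobian in $u$ is $J:=\nabla_v\Phi$. At $u=p$, $x=0$, $t=0$ we have $J=\Id$. The implicit function theorem gives a unique $u(x,t)$, and $u(x,0)=u_0(x)$ by uniqueness.

Differentiating $\Phi v=0$ yields $Ju_x=v$ and $Ju_{t_i}=K_iv$. At a zero of $\Phi=\sum\phi^sP_s(K)$ we have $J=\sum v(\phi^s)P_s(K)$, which commutes with $K_i$. Therefore $u_{t_i}=K_iu_x$.
\end{proof}

\section{Appendix 2: sharpness of the hypotheses}

Let $k=(k_1,\dots,k_m)$ be commuting endomorphisms of $V=\K^n$. Call $k$ \emph{forcing} if, for every family of mutual symmetries near $0\in V$ with $K_i(0)=k_i$, all constant linear combinations of the $K_i$ have zero Haantjes torsion at $0$.

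Our counterexamples come from the following construction. Let $V_1,V_2\subseteq V$ be invariant subspaces. Let $\mathcal G$ be the space of skew-symmetric bilinear maps $V\times V\to V_1$ which vanish when an argument lies in $V_2$. Given $\gamma_0\in\mathcal G$, define near $u=0$ a $V$-valued coframe and operator fields by
\[
\theta_u(\xi):=\xi-\tfrac12\gamma_0(u,\xi),\qquad K_i:=\theta^{-1}k_i\theta .
\]
Since $d\theta=-\gamma_0$, the structure functions of the dual frame are
\[
\gamma_u(\xi,\eta):=\theta_u[\theta^{-1}\xi,\theta^{-1}\eta]=\gamma_0(\theta_u^{-1}\xi,\theta_u^{-1}\eta).
\]
The map $\theta_u$ is the identity on $V_2$ and on $V/V_1$. Hence $\gamma_u\in\mathcal G$, and $\gamma_u=\gamma_0$ if $V_1\subseteq V_2$. In this frame \eqref{eq:T} reads $T_{ij}=a_ib_j\gamma_u$. So the $K_i$ are mutual symmetries if and only if
\begin{equation}\label{eq:minors}
(a_ib_j-a_jb_i)\gamma_u=0\qquad\text{for all }i,j,u .
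\end{equation}
For a constant linear combination $L$ of $\Id$ and the $K_i$ we have $H_L(0)=a_L^2b_L^2\gamma_0$.

We begin with trisecants.

\begin{theorem}\label{thm:sharp}
Suppose that $k$ has a cyclic vector and a cyclic covector. If $k$ has a trisecant which, together with its cubic factor, is defined over $\K$, then $k$ is not forcing.
\end{theorem}

\begin{proof}
Let $\lambda+\tau\ell$ be the trisecant and $\varphi(\tau)$ the monic cubic factor. The substitution $k_i\mapsto\lambda_i+\tau\ell_i$ maps $\K[k]$ onto $E:=\K[\tau]/(\varphi)$. Both $V$ and $V^*$ are isomorphic to $\K[k]$ as modules. So $V$ has a quotient $V/V_2\cong E$ and a submodule $V_1\cong E^*\cong E$.

Choose $j$ with $\ell_j\ne0$ and put $L:=(k_j-\lambda_j)/\ell_j$. On $V/V_2$ and on $V_1$ we have $k_i=\lambda_i+\ell_iL$. Hence $a_i=\ell_ia_L$ and $b_i=\ell_ib_L$ on $\mathcal G$, and \eqref{eq:minors} holds for every $\gamma_0\in\mathcal G$.

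Take $\gamma_0=\omega\otimes e$, where $e$ generates $V_1$ and $\omega$ is the $2$-form on $E$ with $\omega(1,\cdot)=0$ and $\omega(\tau,\tau^2)=1$. For a parameter $z$ put $s=\tau-z$. In $E$ we have $s^3=-\frac12\varphi''(z)s^2-\varphi'(z)s-\varphi(z)$, and so
\[
\omega(s^2,\tau s^2)=\omega(s^2,s^3)=\varphi'(z).
\]
This means that $(a_L^2b_L^2\gamma_0)(1,\tau)=\varphi'(L)e$. This vector is nonzero because $\varphi'$ has degree two. Thus $H_{K_j}(0)=\ell_j^4H_L(0)\ne0$.
\end{proof}

Combining this with Theorem \ref{thm:main}(i) and Lemma \ref{lem:criteria} gives two exact criteria.

\begin{corollary}
A pair $(A,g(A))$, where $A$ is a $\mathfrak{gl}$-regular matrix with eigenvalues in $\K$, is forcing if and only if \eqref{eq:dd} holds. Over $\CC$, a tuple with a cyclic vector, a cyclic covector and all $e_\lambda\le4$ is forcing if and only if it has no trisecant.
\end{corollary}

The second criterion fails in embedding dimension five.

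\begin{example}
Let $V=\K[w_1,\dots,w_5]/(w_1^2,\dots,w_5^2)$ and let $k_i$ be multiplication by $w_i$. This tuple has a cyclic vector and a cyclic covector. It has no trisecant, and $Q_0=(w_1^2,\dots,w_5^2)$ contains all sextics, so it is $6$-nondegenerate.

Write $f_{(r)}$ for the component of degree $r$ of $f\in V$. Take $V_1=V_2=\K\,w_1\cdots w_5$ and
\[
\gamma_0(f,g):=f_{(2)}g_{(3)}-f_{(3)}g_{(2)}.
\]
Then $\gamma_u=\gamma_0$, and the $k_i$ annihilate $V_1$. Hence
\[
(a_ib_j\gamma_u)(f,g)=w_iw_j\bigl(f_{(1)}g_{(2)}-f_{(2)}g_{(1)}\bigr),
\]
and \eqref{eq:minors} holds. For $L=\sum K_i$ and $h=\sum w_i$ we find at the origin
\[
H_L(1,h)=\gamma_0(h^2,h^3)=120\,w_1\cdots w_5\ne0 .
\]
So Theorem \ref{thm:main}(i) is false with $6$ in place of $5$.
\end{example}

Finally, no condition on $k$ alone can replace the cyclic vector, except possibly in a narrow nilpotent class.

\begin{proposition}
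Suppose that the eigenvalues of the $k_i$ lie in $\K$ and that $k$ has no cyclic vector. If some linear combination $L$ of the $k_i$ satisfies $(L-\mu)^4\ne0$ for all $\mu\in\K$, then $k$ is not forcing.
\end{proposition}

\begin{proof}
Decompose $V$ into joint generalized eigenspaces. One of them is not cyclic, so by Nakayama's lemma there is a joint eigenvalue $\lambda$ for which $V_2:=\sum_i(k_i-\lambda_i)V$ has codimension at least two. Take $V_1=V$. On $\mathcal G$ we have $a_i=b_i=\lambda_i-\z_i$, so \eqref{eq:minors} holds. Moreover $H_L(0)=(L-\mu)^4\gamma_0$, where $\mu$ is the scalar by which $L$ acts on $V/V_2$. It remains to take $\gamma_0=\omega\otimes e$, with $\omega$ a nonzero $2$-form on $V/V_2$ and $(L-\mu)^4e\ne0$.
\end{proof}

\begin{example}
On $\K^4$ let
\[
K_1=\partial_3\otimes du^1,\quad K_2=\partial_3\otimes du^2,\quad K_3=\partial_4\otimes(du^4-u^1du^2),\quad K_4=\Id .
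\]
The flows commute, since the first three fix $u^1,u^2$ and reduce to
\[
u^3_{t_1}=u^1_x,\qquad u^3_{t_2}=u^2_x,\qquad u^4_{t_3}=u^4_x-u^1u^2_x .
\]
The four operators are pointwise independent, they span an algebra, and $du^3+du^4$ is a cyclic covector at the origin. Nevertheless $H_{K_3}(\partial_1,\partial_2+u^1\partial_4)=\partial_4$. So the regularity assumption cannot simply be deleted from Theorem \ref{thm:AL}, and conservativity cannot be deleted from Theorem \ref{thm:main}(ii).
\end{example}

\end{document}
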